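# A short proof of the Bedulli–Vezzoni formula for the Ricci curvature of an SU(2)-structure in dimension five

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bedulli and Vezzoni expressed the Ricci tensor of an arbitrary SU(2)-structure on a 5-manifold through its torsion forms and their exterior derivatives, using computer algebra. We give a short proof by hand. It also corrects four misprinted terms and fixes the sign of the mixed component.

## 1. Introduction

**Previous results.** The formula is due to Bedulli and Vezzoni [BV, Theorems 3.4 and 3.8]. Following Bryant's method for $G_2$ [Br], they expand the Ricci tensor in the 35 components of the intrinsic torsion and their derivatives. They then use representation theory to list invariant expressions, and write the Ricci tensor as a linear combination of these. The calculation is done in Maple and is not printed. I know of no other derivation of the general five-dimensional formula.

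In dimension four, the Ricci tensor can be read from the curvature of the bundle of self-dual forms. This is Plebański's formalism; see [BK], and [FS, Proposition 4.4] for a formula in torsion forms. Formulas for SU($m$)-structures in dimension $2m$ are in [MS] and [FFLMS, Proposition 2.15], and for $m=3$ in [BV2]. These apply to $M\times\mathbb R$, but leave the conversion to five-dimensional torsion forms to be done.

**What is new.** We prove the whole formula, with no restriction on the torsion, without a computer, an ansatz or an expansion in components. The starting point is the first Bianchi identity, as in [BV, Theorem 3.2] and in the four-dimensional theory. Two observations replace the machine calculation.

1. Regard 2-forms on $\ker\alpha$ as endomorphisms. Then the derivative $A$ of the Reeb field is a one-line expression in the torsion forms.
2. The Gauss and Riccati equations contribute the quadratic terms $A^*I_rA$ and $I_rA^2$ to the traceless horizontal Ricci tensor. Neither has to be expanded. Their sum is $(A^*I_r+I_rA)A$, and the first factor is read from $d\omega_r$. The only product of two non-scalar torsion forms in this sum is absorbed by a Lie derivative.

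The proof is Section 3. Section 4 identifies the result with the printed formulas, including the corrections they need. References to [BV] are to the arXiv version.

## 2. Statement

An SU(2)-structure on $M^5$ consists of forms that are locally

$$\alpha=e^5,\qquad \omega_1=e^{12}+e^{34},\qquad \omega_2=e^{13}-e^{24},\qquad \omega_3=e^{14}+e^{23}$$

in an oriented orthonormal coframe [CS]. Put $R=e_5$ and $H=\ker\alpha$. A superscript $T$ denotes the horizontal part, that is, the part along $H$. The Hodge stars of $M$ and $H$ are $*$ and $\star$. We have $\Lambda^2H^*=\Lambda^+\oplus\Lambda^-$, where the $\omega_r$ span $\Lambda^+$ and $|\omega_r|^2=2$. Let $E$ be the orthogonal projection of 2-tensors onto $\Lambda^-$.

We identify vectors with 1-forms, and an endomorphism $B$ with the bilinear form $\langle B\cdot,\cdot\rangle$. The adjoint of $B$ is $B^*$. Throughout, **$(r,s,t)$ is a cyclic permutation of $(1,2,3)$**, and $\sum$ without a subscript runs over these three permutations.

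The form $\omega_r$ is thus a complex structure $I_r$ on $H$, and $I_rI_s=I_t$. The operator used on horizontal 1-forms in [BV] is $J_r\gamma=\gamma\circ I_r=-I_r\gamma$. For a function or horizontal form $\gamma$, write $\dot\gamma=\mathcal L_R\gamma=R\lrcorner\, d\gamma$.

The torsion forms are the functions $\phi_r,f_{rq}$, horizontal 1-forms $\nu_j$ and sections $\sigma_j$ of $\Lambda^-$ defined by

$$d\alpha=\alpha\wedge\nu_4+\sum\phi_r\omega_r+\sigma_4,\qquad d\omega_r=\nu_r\wedge\omega_r+\alpha\wedge\Big(\sum_{q=1}^3 f_{rq}\omega_q+\sigma_r\Big).\tag{1}$$

The proof of Lemma 1 shows that $f_{11}=f_{22}=f_{33}$ and $f_{st}=-f_{ts}$. Abbreviate

$$f=f_{11},\qquad f_r=f_{st},\qquad c_r=f_r+\phi_r,\qquad \theta_r=\tfrac12(\nu_s+\nu_t-\nu_r),$$

so that $\nu_r=\theta_s+\theta_t$. Define endomorphisms of $H$ by

$$\phi=\sum\phi_rI_r,\qquad S=\sum I_r\sigma_r,\qquad C=\tfrac12(-3f-\phi+3\sigma_4-S).$$

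Finally, $\iota_r^{-1}(\sigma)=-I_r\sigma$, for $\sigma\in\Lambda^-$, is the inverse of the map $\iota_r(h)=h(I_r\cdot,\cdot)$ of [BV].

**Theorem.** *For every SU(2)-structure on a 5-manifold,*

$$\mathrm{Ric}=\frac\lambda4\,g^T+\mu\,\alpha\otimes\alpha+\sum\iota_r^{-1}E(\Phi_r)+\eta\otimes\alpha+\alpha\otimes\eta,$$

*and the scalar curvature is $\lambda+\mu$, where*

$$\mu=-f^2+\sum\phi_r^2-\tfrac12\sum|\sigma_r|^2+\tfrac12|\sigma_4|^2-d^*\nu_4-2\dot f,\tag{2}$$

$$\begin{aligned}\lambda={}&-4f^2-|\sigma_4|^2-d^*\nu_4-2\dot f\\&+\sum\Big(-2\phi_r^2-4\phi_rf_r+d^*\nu_r-\tfrac12|\nu_r|^2+\langle\nu_s,\nu_t\rangle-\langle\nu_r,\nu_4\rangle\Big),\end{aligned}\tag{3}$$

$$\begin{aligned}\Phi_r={}&-\tfrac12f\sigma_r+(\tfrac12f_t+\phi_t)\sigma_s-(\tfrac12f_s+\phi_s)\sigma_t-(f_r+\phi_r)\sigma_4+\tfrac12{*d\sigma_r}\\&+\tfrac12dJ_r(\nu_s+\nu_t-\nu_r-\nu_4)+\tfrac12(\nu_r+\nu_4)\wedge J_r\nu_4\\&+\tfrac14(\nu_s\wedge J_r\nu_s+\nu_t\wedge J_r\nu_t-\nu_r\wedge J_r\nu_r)-\tfrac12\nu_s\wedge J_r\nu_t,\end{aligned}\tag{4}$$

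$$\eta=\sum I_r\Big(R\lrcorner\, d(I_r\theta_r)-(dc_r)^T+c_r(\nu_4-\nu_r)\Big)+C\nu_4.\tag{5}$$

## 3. Proof

### 3.1. Linear algebra

Elements of $\Lambda^+$ commute with elements of $\Lambda^-$, and there is the standard orthogonal decomposition

$$\operatorname{End}H=\mathbb R\oplus\Lambda^+\oplus\Lambda^-\oplus I_1\Lambda^-\oplus I_2\Lambda^-\oplus I_3\Lambda^-.\tag{6}$$

The last three summands make up the traceless symmetric endomorphisms. The component of $B$ in $I_r\Lambda^-$ is $\iota_r^{-1}E(I_rB)$. We have $E(B^*)=-E(B)$, and $\operatorname{tr}(\beta\beta')=-2\langle\beta,\beta'\rangle$ for horizontal 2-forms.

For $X\in H$,

$$\star(X\wedge\beta)=\pm\beta X\qquad(\beta\in\Lambda^\pm).\tag{7}$$

By SO(4)-invariance, it suffices to check this for $X=e_1$ and $\beta=e^{12}\pm e^{34}$.

Since each $I_q$ commutes with $\Lambda^-$, we have $E(I_qX\wedge I_qY)=E(X\wedge Y)$. Consequently

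$$E(X\wedge I_rY)=E(Y\wedge I_rX)=-E(I_sX\wedge I_tY).\tag{8}$$

### 3.2. First derivatives

Let $\nabla$ be the Levi-Civita connection and $D$ its projection to $H$. Put $AX=\nabla_XR$ for $X\in H$. The connection $D$ is metric, so it preserves $\Lambda^\pm$ and commutes with $E$. Hence there are 1-forms $a_r$ on $M$ with

$$DI_r=a_t\otimes I_s-a_s\otimes I_t.\tag{9}$$

Since $\nabla$ is torsion-free, any horizontal 2-form $\beta$ and vector field $V$ satisfy

$$(d\beta)^T=\sum_{i=1}^4e^i\wedge D_{e_i}\beta,\qquad(\mathcal L_V\beta)^T=D_V\beta+\beta B+B^*\beta,\tag{10}$$

where $BX=(\nabla_XV)^T$ for $X\in H$.

**Lemma 1.** *We have*

$$\nabla_RR=\nu_4,\qquad 2A=f+\phi+\sigma_4-S,\qquad a_r=c_r\alpha+I_r\theta_r,$$

$$I_rA+A^*I_r=fI_r-\phi_tI_s+\phi_sI_t+\sigma_r.\tag{11}$$

*In particular, $\operatorname{tr}A=2f$, $\ 2E(I_rA)=\sigma_r$ and $\sum I_rA^*I_r=C$.*

*Proof.* From $d\alpha(X,Y)=\langle\nabla_XR,Y\rangle-\langle\nabla_YR,X\rangle$ we get $\nabla_RR=\nu_4$ and $A-A^*=\phi+\sigma_4$. By (6), write $A+A^*=f'-\sum I_r\sigma_r'$ with $\sigma'_r\in\Lambda^-$. The quaternion relations give (11) with $f',\sigma_r'$ in place of $f,\sigma_r$. So (9) and (10) yield

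$$R\lrcorner\, d\omega_r=\mathcal L_R\omega_r=f'\omega_r+(a_t(R)-\phi_t)\omega_s-(a_s(R)-\phi_s)\omega_t+\sigma_r'.$$

Comparison with (1) gives $f'=f$, $\sigma_r'=\sigma_r$ and $a_r(R)=c_r$.

The horizontal part of $d\omega_r$ is $\nu_r\wedge\omega_r=a_t^T\wedge\omega_s-a_s^T\wedge\omega_t$. By (7), this says $\nu_r=-I_sa_s^T-I_ta_t^T$. Therefore $-I_ra_r^T=\theta_r$.

For the last assertion, the map $B\mapsto\sum I_rBI_r$ is $-3$ on $\mathbb R\oplus\Lambda^-$ and the identity on the other summands of (6). ∎

For a horizontal vector field $V$, regard $DV$ as the endomorphism $X\mapsto D_XV$ of $H$.

**Lemma 2.** *We have $\operatorname{tr}DV=-d^*V+\langle\nu_4,V\rangle$, and*

$$2E(I_r\,DV)=E\big(d(I_rV)-\nu_r\wedge I_rV\big),\qquad\langle d(I_rV),\omega_r\rangle=\operatorname{tr}DV-\langle\nu_r,V\rangle.$$

*Proof.* The first identity follows from $\langle\nabla_RV,R\rangle=-\langle\nu_4,V\rangle$. Computing $(\mathcal L_V\omega_r)^T$ by Cartan's formula and by (10) gives

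$$(d(I_rV))^T+\langle\nu_r,V\rangle\omega_r-\nu_r\wedge I_rV=a_t(V)I_s-a_s(V)I_t+I_r\,DV+(DV)^*I_r.$$

Apply $E$ for the second identity, and pair with $\omega_r$ for the third. ∎

### 3.3. Curvature

Let $\mathrm{Rm}(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Put

$$\rho_r(X,Y)=\langle\mathrm{Rm}(X,Y),\omega_r\rangle,\qquad KX=\mathrm{Rm}(X,R)R,\qquad\Omega_r=da_r+a_s\wedge a_t.$$

**Lemma 3.** *For all $X,Y\in TM$,*

$$(\mathrm{Ric}\,Y)^T=\sum I_r(Y\lrcorner\,\rho_r)^T+KY,\tag{12}$$

$$\rho_r(X,Y)=\Omega_r(X,Y)+\omega_r(\nabla_XR,\nabla_YR).\tag{13}$$

*On $H$,*

$$K=D\nu_4-\nu_4\otimes\nu_4-D_RA-A^2.\tag{14}$$

*Proof.* Let $\beta_i=\mathrm{Rm}(Y,e_i)^T$ for $1\le i\le4$. The first Bianchi identity gives $\sum_ie^i\wedge\beta_i=0$. By (7), $\sum_i\beta_i^+e_i=\sum_i\beta_i^-e_i$. Hence

$$(\mathrm{Ric}\,Y)^T-KY=\sum_i\beta_ie_i=2\sum_i\beta_i^+e_i=\sum_{i,r}\rho_r(Y,e_i)I_re_i,$$

which is (12).

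Let $\mathrm{Rm}^D$ be the curvature of $D$. The coefficient of $I_t$ in $[\mathrm{Rm}^D,I_s]$ is $\langle\mathrm{Rm}^D,\omega_r\rangle$. Differentiating (9) shows that this coefficient is $\Omega_r$. For horizontal $Z$ we have $\nabla_XZ=D_XZ-\langle\nabla_XR,Z\rangle R$, which gives the Gauss equation

$$\mathrm{Rm}(X,Y)^T=\mathrm{Rm}^D(X,Y)+\nabla_XR\wedge\nabla_YR.$$

Pairing with $\omega_r$ proves (13).

For horizontal $X$, we have $KX=D_X\nu_4-D_R(AX)-\nabla_{[X,R]}R$ and $[X,R]=AX-D_RX+\langle\nu_4,X\rangle R$. This gives the Riccati equation (14). ∎

In particular, by Lemmas 1 and 3,

$$\mathrm{Ric}^T=\sum I_r(\Omega_r^T+A^*I_rA)+K,\qquad\Omega_r^T=c_r(\phi+\sigma_4)+(d(I_r\theta_r))^T+I_s\theta_s\wedge I_t\theta_t.\tag{15}$$

### 3.4. The four components

**The forms $\Phi_r$.** We must show that $E(I_r\mathrm{Ric}^T)=E(\Phi_r)$. By (6), $E(I_q\beta)=0$ for every horizontal 2-form $\beta$ and every $q$. So only the $r$-th term of the sum in (15) contributes, and

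$$E(I_r\mathrm{Ric}^T)=-E\Omega_r+E\big(I_r(D\nu_4-\nu_4\otimes\nu_4)\big)-E\big(I_rD_RA+(I_rA+A^*I_r)A\big).$$

By (15) and (8), the first term is

$$E\big(-c_r\sigma_4+dJ_r\theta_r-\theta_s\wedge J_r\theta_t\big).$$

By Lemma 2, the second term is

$$\tfrac12E\big(-dJ_r\nu_4+(\nu_r+\nu_4)\wedge J_r\nu_4\big).$$

For the third term, differentiate $2E(I_rA)=\sigma_r$ along $R$, and multiply (11) by $A$:

$$\begin{aligned}2E(I_rD_RA)&=D_R\sigma_r-c_t\sigma_s+c_s\sigma_t,\\2E\big((I_rA+A^*I_r)A\big)&=f\sigma_r-\phi_t\sigma_s+\phi_s\sigma_t+2E(\sigma_rA).\end{aligned}$$

By (10), $D_R\sigma_r+2E(\sigma_rA)=E\dot\sigma_r$. This equals $-E(*d\sigma_r)$, because $(*d\sigma_r)^T=\star\dot\sigma_r$. So the third term, with its sign, is

$$\tfrac12\big(E(*d\sigma_r)-f\sigma_r+(c_t+\phi_t)\sigma_s-(c_s+\phi_s)\sigma_t\big).$$

The three terms add up to $E(\Phi_r)$, since by (8)

$$4E(\theta_s\wedge J_r\theta_t)=E\big(\nu_r\wedge J_r\nu_r-(\nu_s-\nu_t)\wedge J_r(\nu_s-\nu_t)\big).$$

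**The function $\mu$.** The trace of (14) gives

$$\mu=\mathrm{Ric}(R,R)=\operatorname{tr}K=-d^*\nu_4-2\dot f-\operatorname{tr}A^2.$$

Since (6) is orthogonal, $\operatorname{tr}A^2=f^2-\sum\phi_r^2-\frac12|\sigma_4|^2+\frac12\sum|\sigma_r|^2$. This proves (2).

**The function $\lambda$.** The trace of (15) gives

$$\lambda=\operatorname{tr}\mathrm{Ric}^T=-2\sum\langle\Omega_r,\omega_r\rangle+\operatorname{tr}\big((C-A)A\big)-d^*\nu_4-2\dot f.$$

Here $C-A=-2f-\phi+\sigma_4$, so $\operatorname{tr}((C-A)A)=-4f^2+2\sum\phi_r^2-|\sigma_4|^2$. By (15) and Lemma 2,

$$\langle\Omega_r,\omega_r\rangle=2c_r\phi_r-d^*\theta_r+\langle\nu_4-\theta_s-\theta_t,\theta_r\rangle+\langle\theta_s,\theta_t\rangle.$$

Now $2\sum\theta_r=\sum\nu_r$ and $2\sum\langle\theta_s,\theta_t\rangle=\sum\big(\langle\nu_s,\nu_t\rangle-\frac12|\nu_r|^2\big)$. This proves (3).

**The form $\eta$.** By (12), $\eta=(\mathrm{Ric}\,R)^T=\sum I_r(R\lrcorner\,\rho_r)$. By (13) and Lemma 1,

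$$R\lrcorner\,\rho_r=R\lrcorner\, d(I_r\theta_r)-(dc_r)^T+c_r\nu_4+(c_sI_t\theta_t-c_tI_s\theta_s)+A^*I_r\nu_4.$$

Apply $I_r$ and sum. The term in parentheses contributes $-\sum c_rI_r(\theta_s+\theta_t)=-\sum c_rI_r\nu_r$, and the last term contributes $C\nu_4$. This proves (5), and the theorem. ∎

## 4. Comparison with the printed formulas

Since $*(df\wedge\omega_1^2)=2\dot f$, formulas (2) and (3) are exactly the $\mu$ and $\lambda$ of [BV]. Their sum is [BV, Theorem 3.4].

### 4.1. The forms $\Phi_1,\Phi_2,\Phi_3$

For $r=3$, formula (4) is the printed $\Phi_3$, term by term. For $r=1,2$, it agrees with the printed forms, up to the symmetry (8), after four corrections:

- In $\Phi_2$, the term $-\frac12f_{12}\sigma_2$ should be $-\frac12f_{12}\sigma_1$.
- In $\Phi_1$, the term $-\frac12\nu_2\wedge J_1\nu_3$ is printed twice and should occur once.
- In $\Phi_1$, the term $-\frac12dJ_1\nu_4$ is missing.
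- In $\Phi_1$, the term $\frac12R\lrcorner\, d\sigma_1$ should be $\frac12{*d\sigma_1}$, which has the opposite projection to $\Lambda^-$.

The printed $\Phi_3$ itself dictates these corrections, because permuting the $\omega_r$ cyclically gives an SU(2)-structure with the same metric.

The uncorrected statement is false. On $\mathbb R^5$, take $\alpha=dz$, $e^i=\exp(u)\,dx^i$ for $i=1,2$, and $e^i=\exp(-u)\,dx^i$ for $i=3,4$, where $u=u(z)$. The only torsion is $\sigma_1=2u'(e^{12}-e^{34})$. The warped product formula gives $\mathrm{Ric}(e_1,e_1)=-u''$, as does (4). The printed $\Phi_1$ gives $+u''$.

### 4.2. The form $\Phi_4$

The mixed term is written $\Phi_4\odot\alpha$ in [BV], with no stated convention for $\odot$. Put $m_j=R\lrcorner\,{*d\sigma_j}$. In our notation, the printed form is

$$\begin{aligned}\Phi_4={}&3(df)^T-\tfrac32f\nu_4-\tfrac12(d^*\sigma_4)^T-\tfrac12J_2(d^*\sigma_2)^T-\tfrac12(f_1J_1+f_3J_3)\nu_4+\tfrac32\sum\phi_rJ_r\nu_4\\&-\tfrac12\sum\dot\nu_r+\sum R\lrcorner\,{*(df_r\wedge\omega_r)}+\tfrac12m_4-J_1m_1-\tfrac32J_2m_2-J_3m_3\\&+\dot\nu_4+\tfrac12J_1\mathcal L_R(J_1\nu_4)+\tfrac12J_3\mathcal L_R(J_3\nu_4).\end{aligned}$$

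**Proposition.** *We have $\Phi_4=-\eta$. Thus the mixed term of the Ricci tensor is $-(\Phi_4\otimes\alpha+\alpha\otimes\Phi_4)$, with $\Phi_4$ exactly as printed.*

*Proof.* We compute $\eta$ in two ways and show that $\Phi_4$ is the combination $\eta-2\eta$.

For a horizontal 1-form $\gamma$, we have $\dot\gamma=D_R\gamma+A^*\gamma$. So Lemma 1 gives

$$\mathcal L_R(I_r\gamma)-I_r\dot\gamma=(D_RI_r+[A^*,I_r])\gamma=\big((f_t-\sigma_t)I_s-(f_s-\sigma_s)I_t\big)\gamma.$$

With $P_r=(f_r-\sigma_r)I_r$, this reads

$$I_r\mathcal L_R(I_r\gamma)=-\dot\gamma+(P_s+P_t)\gamma.\tag{16}$$

Since $\sum(P_s+P_t)\theta_r=\sum P_r\nu_r$, formula (5) becomes

$$\eta=-\tfrac12\sum\dot\nu_r+\sum I_r\big(c_r\nu_4-(dc_r)^T-(\phi_r+\sigma_r)\nu_r\big)+C\nu_4.\tag{17}$$

Next, put $\operatorname{div}B=\sum_{i=1}^4(D_{e_i}B)e_i$. Every 3-form $\psi$ satisfies $R\lrcorner\,{*\psi}=-\star\psi^T$. Hence (7) and (10) give

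$$\operatorname{div}I_r=I_r\nu_r,\qquad\operatorname{div}\sigma_j=m_j,\qquad R\lrcorner\,{*(df_r\wedge\omega_r)}=-I_r(df_r)^T.\tag{18}$$

Because $\Lambda^+$ and $\Lambda^-$ commute, also $\operatorname{div}(I_r\sigma_r)=I_r(\sigma_r\nu_r+m_r)$.

For horizontal $X,Y$, the definition of curvature gives the Codazzi equation

$$\mathrm{Rm}(Y,X)R=(D_YA)X-(D_XA)Y+d\alpha(Y,X)\nu_4.$$

Its trace in $Y$ is $\eta=\operatorname{div}A^*-2(df)^T+(\phi+\sigma_4)\nu_4$. Inserting $2A^*=f-\phi-\sigma_4-S$ gives

$$2\eta=-3(df)^T-m_4-\sum I_r\big((d\phi_r)^T+m_r+(\phi_r+\sigma_r)\nu_r\big)+2(\phi+\sigma_4)\nu_4.\tag{19}$$

Finally, $d^*=-\sum_{i=1}^5e_i\lrcorner\,\nabla_{e_i}$ gives $(d^*\sigma_j)^T=-m_j+\sigma_j\nu_4$. By (16), the last line of $\Phi_4$ equals $\frac12(P_1+2P_2+P_3)\nu_4$. Substituting these identities and (18), we obtain

$$\Phi_4=3(df)^T-\tfrac12\sum\dot\nu_r+m_4+\sum I_r\big(m_r-(df_r)^T+f_r\nu_4\big)-\tfrac12(3f+3\phi+\sigma_4+S)\nu_4.$$

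The right side is (17) minus (19). ∎

To check the sign, take $\alpha=dz$ and $e^i=\exp(u)\,dx^i$ for $1\le i\le4$, with $u=u(x,z)$. Then $f=2u_z$, $\nu_1=\nu_2=\nu_3=2(du)^T$, and the other torsion forms vanish. The printed formula gives $\Phi_4=3(du_z)^T$. The level sets of $z$ have $A=u_z\,\mathrm{Id}$, so the classical Codazzi equation gives $\eta=-3(du_z)^T$.

This establishes all of [BV, Theorems 3.4 and 3.8], with the corrections stated in this section.
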